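# Exact quantisation of shifted bisymplectic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantise shifted bisymplectic structures in Darboux form by deforming the wreath products of the underlying dg algebra. The deformations have explicit quadratic relations and involve no traces, completions or denominators. They exist in every shift, for all connective and all coconnective Darboux algebras, and for twisted cotangent bundles of finitely generated free stacky DGAAs. The obstacle is an anomaly, the double divergence of the differential, and we show that it vanishes on every such stacky DGAA. For formal power series it need not vanish. We prove that a formal non-commutative cotangent bundle is quantisable exactly when its anomaly is a coboundary, and give an example which is not quantisable.

## Introduction

A double Poisson bracket [VdB] or a bisymplectic form [CBEG] on an associative algebra $A$ induces Poisson or symplectic structures on its representation schemes. Pridham [Pr] extended both notions to all shifts and to derived and stacky algebras. He asked whether they can be quantised so as to induce quantisations of the commutative structures. Calaque had asked this for unshifted brackets (see [Sa]).

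The answer suggested in [Pr] is to deform the wheelgebra of Ginzburg and Schedler [GS], which enlarges $A$ by formal traces. Safonkin [Sa] did this for free algebras in shift $0$, using Kontsevich's formula and its real weights. As Pridham notes, wheelgebras carry many more Poisson structures than $A$ does.

We ask for a stronger kind of quantisation, which uses no traces. It is a flat deformation of all the wreath products $A^{\otimes m}\rtimes S_m$, in which the commutator of two different tensor factors is given to first order by the double bracket. The model is the algebra which Gan and Ginzburg [GG] attach to a quiver, following [EG]. In shift $0$, such a deformation quantises every representation scheme of $A$ (Proposition 3.3).

For a bisymplectic form with constant coefficients there is an evident candidate, and the problem is whether the differential of $A$ preserves its relations. The leading error is the double divergence of [AKKN]. For a Hamiltonian differential this is Schedler's necklace cobracket [Sch] of the Hamiltonian.

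The main result, Theorem 2.3, says that the candidate works without correction for connective and coconnective Darboux algebras, and for twisted shifted cotangent bundles of stacky DGAAs. Corollary 2.5 extends this to Hamiltonian reductions, such as Ginzburg dg algebras. The key step is Theorem 2.1: the double divergence of a finitely generated free stacky DGAA is identically zero. Its proof is in the spirit of the formal integration results of [Pr]. Parallel transport along a non-commutative Lie algebroid is given by a finite formula, so its determinant is a unit in a polynomial ring, and hence constant.

This argument fails for power series, and so does the conclusion. Theorem 3.4 identifies the complete obstruction for formal cotangent bundles. Example 3.5, adapted from a construction of Efimov [Ef], shows that it can be non-zero.

These results fall short of a full answer to Pridham's question. We assume global Darboux coordinates, so we do not quantise arbitrary double Poisson brackets, and we do not prove independence of the coordinates. In shift $n\neq0$ our deformations are associative with a parameter of degree $n$, rather than $E_{n+1}$-algebras.

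Section 1 constructs the algebras and computes the anomaly. Section 2 proves the vanishing and existence theorems. Section 3 treats representation schemes and the formal obstruction.

### Notation

We work over a commutative ring $R$, with cohomological gradings. For a tensor algebra $A=T(U)$, write $A_{\mathrm{cyc}}=A/[A,A]$, and write $\bar A_{\mathrm{cyc}}$ for its quotient by the empty word.

Signs are handled by the even rules principle [DM]. Let $\Lambda$ be the exterior algebra on countably many odd generators, and extend all structures $\Lambda$-linearly by the Koszul rule. A *letter* is an even element of $\Lambda\otimes U$. Multiplication by a monomial in unused generators of $\Lambda$ loses no information, and turns any tensor into a $\Lambda$-linear combination of products of letters. So multilinear maps may be defined, and identities checked, on letters. We replace an odd derivation $\delta$ by the even derivation $\epsilon\delta$, for an unused generator $\epsilon$.

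## 1. Deformed wreath products

### 1.1. Darboux algebras

Let $U$ be a finite free graded module with a perfect pairing of degree $-n$, such that $\langle w,v\rangle=-(-1)^n\langle v,w\rangle$ for letters $v,w$. These values lie in $\Lambda$ and have parity $n$, so
$$\langle u',w\rangle\langle v,u\rangle=-\langle u,v\rangle\langle u',w\rangle. \tag{1}$$
The pairing defines a constant $n$-shifted bisymplectic structure on $A=T(U)$.

For cyclically indexed letters $u_1,\dots,u_p$, put $u_{(k,l)}=u_{k+1}\cdots u_{l-1}$. In particular $u_{(k,k)}$ has $p-1$ letters. If $\lambda\in\Lambda$ has parity $n$, the cyclic word $W=\lambda u_1\cdots u_p$ has an even Hamiltonian derivation
$$X_W(v)=\sum_k\lambda\langle u_k,v\rangle\,u_{(k,k)}.$$
We extend this linearly in $W$. It satisfies the usual identity $[X_W,X_{W'}]=X_{X_W(W')}$ (see [Ko, VdB]).

**Definition 1.1.** An *$n$-shifted Darboux algebra* is such an algebra $A$ with a differential $\delta$, where $\epsilon\delta=X_W$ for some $W\in\epsilon A_{\mathrm{cyc}}^{n+1}$.

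**Example 1.2.** Let $Y=T(V)$ have differential $\delta_Y$, and let $f\in Y_{\mathrm{cyc}}^{n+1}$ be closed. Put $U=V\oplus V^\vee[-n]$, with both summands isotropic. There is a unique $W_1$, linear in $V^\vee$, with $X_{W_1}|_Y=\epsilon\delta_Y$. Then $W=W_1+\epsilon f$ defines the *twisted $n$-shifted cotangent bundle* of $Y$, as in [Pr].

The *moment map* $\mu\in U\otimes U\subset A$ is the inverse of the pairing. For $\kappa\in\Lambda$ of parity $n$, write $\kappa\mu=\sum uu'$ with letters $u,u'$. Then
$$\sum\langle u,v\rangle u'=\kappa v,\qquad \sum u\otimes u'=-\sum u'\otimes u. \tag{2}$$
Every $X_W$ kills $\mu$. Indeed $X_W(\kappa\mu)=\sum[X_W(u),u']$ is, for a single word $W$, a multiple of the telescoping sum $\sum_k[u_{(k,k)},u_k]=0$.

### 1.2. The algebras $H_m$

**Definition 1.3.** A *coefficient algebra on $m$ strands* is a graded algebra $\mathcal T$ with a second grading by $S_m$. It has elements $t_{ij}$ ($i\ne j$) of degree $n$ and $S_m$-degree $(ij)$, and a central element $q$, such that
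$$t_{ji}=(-1)^nt_{ij},\qquad t_{ij}^2=q,\qquad g\,t_{ij}=(-1)^{n|g|}t_{\sigma i,\sigma j}\,g$$
for homogeneous $g$ of $S_m$-degree $\sigma$.

For even $n$, take $\mathcal T=R[\hbar]S_m$ with $|\hbar|=n$ and $t_{ij}=\hbar\,(ij)$. For odd $n$, take anticommuting variables $c_1,\dots,c_m$ of degree $n$ with equal squares, and let $\mathcal T$ be generated by the elements $t_{ij}=(c_i-c_j)\otimes(ij)$. This is a graded form of the spin group algebra of $S_m$. For $m=2$ and any $n$, the universal choice is $R[t]$ with $t=t_{12}$.

Write $a^{(i)}$ for the copy of $a\in A$ on the $i$th summand of $T(U^{\oplus m})$, which we call the $i$th *strand*. Form the crossed product $\mathcal F_m=T(U^{\oplus m})\rtimes\mathcal T$, in which $g\,a^{(i)}=(-1)^{|g||a|}a^{(\sigma i)}g$. For letters $v,w$, put
$$\tau_{ij}(v,w)=\langle v,w\rangle t_{ij},\qquad r_{ij}(v,w)=[v^{(i)},w^{(j)}]-\tau_{ij}(v,w).$$
The element $\tau_{ij}(v,w)$ is even, and moving it past a word exchanges the strands $i$ and $j$.

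**Definition 1.4.** Let $H_m(A)$ be the quotient of $\mathcal F_m$ by all the $r_{ij}(v,w)$ with $i\ne j$.

**Proposition 1.5.** *The map $A^{\otimes m}\otimes\mathcal T\to H_m(A)$ sending $a_1\otimes\dots\otimes a_m\otimes g$ to $a_1^{(1)}\cdots a_m^{(m)}g$ is bijective. This holds even if the pairing is degenerate.*

*Proof.* We have $r_{ji}(w,v)=-r_{ij}(v,w)$, and $g\,r_{ij}=r_{\sigma i,\sigma j}\,g$. So the ideal of relations is spanned, as a right $\mathcal T$-module, by the products $b\,r_{ij}\,b'$ with $b,b'$ words and $i<j$.

Use these to rewrite $w^{(j)}v^{(i)}$. Each step replaces a word by one with fewer inversions of strands, plus a shorter word, so the process terminates. By the diamond lemma [Be], it remains to resolve the overlaps on three distinct strands. Their discrepancy is the cyclic sum of the terms $[u^{(i)},\tau_{jk}(v,w)]$, and each of these vanishes in $\mathcal F_m$. ∎

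We call the resulting expression for an element its *normal form*.

By (2), the following identity holds in $\mathcal F_2$:
$$[\kappa\mu^{(1)}+\kappa t_{12},\,w^{(2)}]=\sum\big(r_{12}(u,w)\,u'^{(1)}+u^{(1)}r_{12}(u',w)\big). \tag{3}$$
Hence $\mu^{(i)}+t_{ij}$ commutes with the whole $j$th strand of $H_m(A)$.

### 1.3. The anomaly

**Definition 1.6.** Suppose $X(v)=\phi(v)x_1\cdots x_p$, for an even functional $\phi$ and letters $x_e$. The *double divergence* of the derivation $X$ is
$$\operatorname{Div}X=\sum_e\phi(x_e)\;x_1\cdots x_{e-1}\otimes x_{e+1}\cdots x_p\ \in\ \Lambda\otimes\bar A_{\mathrm{cyc}}\otimes\bar A_{\mathrm{cyc}}.$$
We extend this linearly in $X$. The *unreduced* divergence is the same expression in $\Lambda\otimes A_{\mathrm{cyc}}\otimes A_{\mathrm{cyc}}$.

For $W=\lambda u_1\cdots u_p$ this gives
$$\operatorname{Div}X_W=\sum_{a\ne e}\lambda\langle u_a,u_e\rangle\,u_{(a,e)}\otimes u_{(e,a)}. \tag{4}$$
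For a tensor $y=\sum f\otimes g$ of Hamiltonians, write $X_y(v,w)=\sum X_f(v)^{(1)}X_g(w)^{(2)}$.

A derivation of $A$ acts on $\mathcal F_m$ strand by strand, killing $\mathcal T$. Let $E_W(v,w)$ be the image of $X_W(r_{12}(v,w))$ in $H_2(A)$, for $\mathcal T=R[t]$. If $E_W=0$, then $X_W$ descends to $H_m(A)$ for every $m$ and every $\mathcal T$.

**Lemma 1.7.** *For $W=\lambda u_1\cdots u_p$,*
$$E_W(v,w)=\sum_{k\ne l}\lambda\langle u_k,v\rangle\,\big[u_{(k,l)}^{(1)},u_{(l,k)}^{(2)}\big]\,\tau_{12}(u_l,w). \tag{5}$$
*Its normal form is $-t^2X_{\operatorname{Div}X_W}(v,w)$ plus terms divisible by $t^3$. Each term involving $t^{j+1}$ contains the pairings of $j$ disjoint pairs of letters of $W$.*

*Proof.* Apply the Leibniz rule and move $\tau$ to the right. This gives
$$[X_W(v)^{(1)},w^{(2)}]=\sum_{k\ne l}\lambda\langle u_k,v\rangle\,u_{(k,l)}^{(1)}u_{(l,k)}^{(2)}\,\tau_{12}(u_l,w),$$
$$[v^{(1)},X_W(w)^{(2)}]=\sum_{k\ne l}\lambda\langle u_l,w\rangle\,u_{(l,k)}^{(2)}u_{(k,l)}^{(1)}\,\tau_{12}(v,u_k).$$
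By (1), their sum is (5).

The commutator in (5) is the sum, over indices in the cyclic order $a,k,e,l$, of
$$u_{(l,a)}^{(2)}\,u_{(k,e)}^{(1)}\,u_{(e,l)}^{(2)}\,u_{(a,k)}^{(1)}\,\tau_{12}(u_e,u_a).$$
The leading term of the normal form has $u_{(k,e)}u_{(a,k)}$ on the first strand and $u_{(l,a)}u_{(e,l)}$ on the second. Every further factor of $t$ comes from pairing two more letters of $W$.

The two leading words are the cyclic derivatives of $u_{(a,e)}$ at $k$ and of $u_{(e,a)}$ at $l$. Their coefficient is
$$\lambda\langle u_k,v\rangle\,\tau_{12}(u_e,u_a)\,\tau_{12}(u_l,w)=-t^2\,\lambda\langle u_k,v\rangle\,\langle u_a,u_e\rangle\langle u_l,w\rangle.$$
Comparison with (4) finishes the proof. ∎

## 2. Existence of quantisations

### 2.1. Vanishing of the divergence

By a *finite free stacky DGAA* we mean an algebra $Y=T(V)$, where $V$ is finite free and bigraded by non-negative cochain and chain degrees. It has anticommuting differentials $\partial$, raising the cochain degree by one, and $\delta'$, lowering the chain degree by one. These are stacky DGAAs in the sense of [Pr]. We grade $Y$ by cochain degree minus chain degree, and put $\delta_Y=\partial+\delta'$.

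**Theorem 2.1.** *If $R$ is an integral domain and $Y$ is a finite free stacky DGAA, then $\operatorname{Div}(\epsilon\delta_Y)=0$.*

*Proof.* The divergence of $\delta'$ has chain degree $-1$, so it vanishes. The unreduced divergence of $\partial$ has chain degree $0$ and cochain degree $1$. It therefore has two components, according to which tensor factor has cochain degree $1$. By symmetry it suffices to treat the component $D=\sum a\otimes b$ in which $a$ has degree $1$. We must show that only the empty word $b$ occurs.

*Step 1: a family of modules.* Let $Y'=T(V')$ be the quotient of $(Y,\partial)$ by the generators of positive chain degree. The dg bimodule
$$P=Y'\otimes_Y\Omega^1_Y\otimes_YY'=Y'\otimes V\otimes Y'$$
has as its differential the linearisation of $\partial$.

Fix $N$. Let $S$ be the polynomial ring on the entries of generic $N\times N$ matrices, one for each generator of $Y'$ of degree $0$. These matrices define a dg map $\rho\colon Y'\to\operatorname{Mat}_N(S)$ which kills the other generators. Then $M=P\otimes_{Y'}S^N$ is a dg module over $Y'\otimes S$, finite free as a graded module. Let $\Gamma$ be the matrix of its differential. By Definition 1.6, the supertrace of $\Gamma$ in $Y'_{\mathrm{cyc}}\otimes S$ is $\sum a\otimes\operatorname{tr}\rho(b)$.

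*Step 2: integration.* Let $K_0$ be the polynomial ring on the entries of new generic matrices $x$ and $\theta$, for the generators of $Y'$ of degrees $0$ and $1$ respectively. Put $K=K_0[[s]]$.

Let $J$ be the nerve of the groupoid with two uniquely isomorphic objects $0$ and $1$. Let $C$ be its algebra of normalised cochains, and let $I\subset C$ be the kernel of evaluation at $0$. The complex $I$ is contractible. We claim that there is a dg map
$$\alpha\colon Y'\to C\otimes\operatorname{Mat}_N(K)$$
with two properties. Modulo $s$, it is the constant map $\alpha_0$ given by $x$. Modulo $s^2$, it sends each generator of degree $1$ to a cochain whose value on the edge $01$ is $s\theta$.

We construct $\alpha$ modulo successive powers of $s$, keeping its value at the vertex $0$ equal to $\alpha_0$. At each stage, lift the images of the generators arbitrarily. The failure to commute with the differentials is a $1$-cocycle in the complex of $\alpha_0$-derivations
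$$\operatorname{Der}\big(Y',I\otimes\operatorname{Mat}_N(K_0)\big)=\operatorname{Hom}\big(V',I\otimes\operatorname{Mat}_N(K_0)\big).$$
This complex is acyclic, because the finite filtration by degree in $V'$ has contractible quotients. So the lift can be corrected.

At the first stage we may add any $0$-cocycle to the constant lift. Let $e_1\in I^0$ be the indicator of the vertex $1$. We add the coboundary of the derivation which sends the generators of degree $1$ to $e_1\otimes\theta$ and kills the others. This proves the claim.

*Step 3: a determinant.* Extend scalars in $M$ along $\alpha$, and pass to row vectors. We obtain a dg $C$-module $C\otimes L$, where $L$ is a finite free graded module over $K\otimes S$. Its differential is $d+\alpha(\Gamma)$. The entries of $\Gamma$ are finite sums, so no completion of $K\otimes S$ is needed.

Write $\Gamma_\sigma$ for the component of $\alpha(\Gamma)$ on a simplex $\sigma$. The equation $(d+\alpha(\Gamma))^2=0$ has the following consequences.

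- On vertices, $\Gamma_0$ and $\Gamma_1$ are differentials on $L$.
- On edges, $\Phi=1+\Gamma_{01}$ is a chain map $(L,\Gamma_1)\to(L,\Gamma_0)$, and $\Psi=1+\Gamma_{10}$ is a chain map in the other direction.
- On the triangles $010$ and $101$, the maps $\Phi\Psi$ and $\Psi\Phi$ are homotopic to the identity.

A homotopy equivalence of bounded finite free complexes induces an isomorphism of their determinant lines. This is compatible with base change, and for a degreewise isomorphism it is the alternating product of determinants [KM]. So $\det\Phi$ is a unit of $K\otimes S$. This is a polynomial ring over the domain $K$, so $\det\Phi\in K$.

After $s$-adic completion, $\Phi$ is a degreewise isomorphism, and
$$\det\Phi=1+s\sum\operatorname{tr}a(x,\theta)\,\operatorname{tr}\rho(b)+O(s^2).$$
The coefficient of $s$ therefore does not depend on the variables of $S$. Setting those variables to zero, we see that the terms with $b$ non-empty have sum zero.

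Finally, distinct cyclic words of positive length at most $N$ have linearly independent generic traces. Indeed, write such a word as $u^k$, with $u$ primitive of length $l$. Consider the monomial which reads $u$ along the index cycle $1,2,\dots,l,1$ a total of $k$ times. It occurs in this trace with coefficient $1$, and in no other. Taking $N$ large gives the result. ∎

**Remark 2.2.** A double Poisson bracket on a finitely generated free algebra $F$, in characteristic $0$, has a complex of non-commutative polyvector fields. This is a $1$-shifted Darboux algebra with generators in degrees $0$ and $1$. Its Hamiltonian is the bivector $\pi$ of the bracket. By Theorem 2.1 and (4), the reduced necklace cobracket of $\pi$ always vanishes.

### 2.2. The main theorem

A *Darboux basis* of $U$ is a homogeneous basis with an involution $e\mapsto e^*$, such that $e$ pairs non-trivially only with $e^*$.

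**Theorem 2.3.** *Let $(A,\delta)$ be an $n$-shifted Darboux algebra, and assume one of the following.*

*(a) $U$ is concentrated in degrees $\le0$.*

*(b) $U$ has a Darboux basis in which no element $e$ occurs in $\delta e$.*

*(c) $R$ is a domain and $U$ is concentrated in degrees $\ge0$.*

*(d) $R$ is a domain and $A$ is a twisted $n$-shifted cotangent bundle of a finite free stacky DGAA.*

*Then, for every $m$ and $\mathcal T$, the formulae $\delta(a^{(i)})=(\delta a)^{(i)}$ and $\delta\mathcal T=0$ define a differential on $H_m(A)$. In particular, for even $n$ we obtain dg algebras which are free over $R[\hbar]$ and reduce to $A^{\otimes m}\rtimes S_m$ modulo $\hbar$.*

*Proof.* We have $\delta^2=0$ on $\mathcal F_m$, so it suffices to show that $E_W=0$.

(a) The Hamiltonian has degree $n+1$. If two letters of one of its words paired non-trivially, the remaining letters would have total degree $1$. This is impossible, so all the commutators in (5) vanish.

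(b) Expand $W$ in cyclic words of basis elements, and discard those whose Hamiltonian derivation is zero. Every rotation of a remaining word contributes to $\delta$ with non-zero coefficient, and different cyclic words contribute different monomials. A word containing $e^*$ and $e$ in different positions would therefore make $e$ occur in $\delta e$. So again the commutators in (5) vanish.

(d) Each word of $W$ has at most one letter from $V^\vee$. Lemma 1.7 thus gives $E_W=-t^2X_{\operatorname{Div}X_W}$ exactly. In (4), the terms with $u_a$ from $V^\vee$ sum to $\operatorname{Div}(\epsilon\delta_Y)$. Those with $u_e$ from $V^\vee$ sum to its transpose, up to sign. Both vanish by Theorem 2.1.

(c) If $n\le0$ then $\delta=0$, so assume $n\ge1$. Theorem 2.1, applied to $A$ itself, gives $\operatorname{Div}X_W=0$. A word of degree $n+1$ containing $j$ disjoint dual pairs has $jn\le n+1$. For $n\ge2$ this forces $j\le1$, so $E_W=0$.

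For $n=1$ we have $j\le2$, so $E_W(v,w)=e(v,w)t^3$ with $e(v,w)\in\Lambda\otimes A\otimes A$. Apply $X_W$ to (3) and pass to $H_2(A)$. The left side vanishes, because $X_W\mu=0$ and $\mu^{(1)}+t$ commutes with the second strand. The right side is already in normal form. Using (2), we obtain
$$\sum\big(e(u,w)(1\otimes u')-(u'\otimes1)\,e(u,w)\big)=0.$$
The map $a\otimes b\otimes u'\mapsto a\otimes bu'-u'a\otimes b$ is injective. Indeed, after permuting factors it is the inclusion of $\Omega^1_A=A\otimes U\otimes A$ in $A\otimes A$. Hence $\sum e(u,w)\otimes u'=0$, and $e=0$ because the pairing is perfect. ∎

**Remark 2.4.** Over a field of characteristic other than $2$, case (b) covers every $\delta$ which is triangular for some ordered homogeneous basis $e_1,e_2,\dots$ of $U$. To see this, let $j$ be least with $\langle e_1,e_j\rangle\ne0$. If $j>1$, make $e_j$ isotropic by adding a multiple of $e_1$. Make each other $e_k$ orthogonal to $e_1$ and $e_j$ by adding multiples of $e_1$ and, only when $k>j$, of $e_j$. These changes preserve triangularity, and induction gives a Darboux basis.

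### 2.3. Hamiltonian reduction

Let $G=A\langle z\rangle$, with $|z|=n-1$ and $\delta z=\mu$. Ginzburg dg algebras of one-vertex quivers with potential [Gi] have this form, with $n=-1$. So do the $(2-n)$-Calabi–Yau completions [Ke] of finitely generated semi-free dg algebras. Extend the pairing by $\langle z,-\rangle=0$, and form $H_m(G)$.

**Corollary 2.5.** *Under the hypotheses of Theorem 2.3, the differential extends to $H_m(G)$ by*
$$\delta z^{(i)}=\mu^{(i)}+\sum_{j\ne i}t_{ij}.$$

*Proof.* By Definition 1.3 this defines a derivation of the crossed product, and it has square zero because $\delta\mu=0$. By (3), it preserves the relations between $z^{(i)}$ and $A^{(j)}$.

Now take letters $Z=\kappa z$ and $Z'=\kappa'z$, where $\kappa,\kappa'$ have parity $n+1$. Put $\lambda=\kappa\epsilon$ and $\lambda'=\kappa'\epsilon$. Then
$$\epsilon\delta\,[Z^{(i)},Z'^{(j)}]=(Z'^{(i)}-Z'^{(j)})\lambda t_{ij}+(Z^{(i)}-Z^{(j)})\lambda't_{ji}.$$
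This vanishes, since $Z\lambda'=(-1)^{n+1}Z'\lambda$ and $t_{ji}=(-1)^nt_{ij}$. ∎

For $n=0$ and $A=R\langle x,y\rangle$, the algebra $\mathrm H^0H_m(G)$ is the rational Cherednik algebra of $S_m$ with parameters $(0,\hbar)$, up to normalisation [EG].

## 3. Representation schemes and the formal obstruction

From now on $R=k$ is a field of characteristic $0$, $n=0$ and $\mathcal T=k[\hbar]S_m$. We allow $A$ to be either $T(U)$ or its completion by word length. In the complete case, differentials preserve the augmentation ideal and all constructions are completed. Write $\widehat{\mathcal F}_m$ for the $\hbar$-adic completion of $\mathcal F_m$.

### 3.1. Quantisations

**Definition 3.1.** A *quantisation* of a double Poisson bracket on $(A,\delta)$ consists of a differential $\delta_\hbar\equiv\delta \pmod\hbar$ on $A[[\hbar]]$, and relations
$$r(v,w)=[v^{(1)},w^{(2)}]-\hbar\,\{\!\{v,w\}\!\}'^{(2)}\,(12)\,\{\!\{v,w\}\!\}''^{(2)}+O(\hbar^2)\ \in\widehat{\mathcal F}_2,$$
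bilinear of degree $0$ in $v,w\in U$. For every $m$, the closed ideal $I_m\subset\widehat{\mathcal F}_m$ which they generate must be $\delta_\hbar$-stable, and $\widehat{\mathcal F}_m/I_m$ must have no $\hbar$-torsion.

Theorem 2.3 provides quantisations with $\delta_\hbar=\delta$ and no higher terms. We use the standard criterion that a presentation deforms flatly exactly when its syzygies lift. For commutation relations, the non-trivial syzygies are generated by antisymmetry and the Jacobi identity. This gives the following.

**Lemma 3.2.** *A deformation of the commutation relations of $A^{\otimes m}\rtimes S_m$, or of a free graded-commutative algebra, with ideal $I$ is flat if and only if the antisymmetry and Jacobi combinations of the deformed relations lie in $\hbar I$.*

**Proposition 3.3.** *A quantisation of $A$ induces, for every $N$, a flat dg quantisation of the algebra of functions on $\operatorname{Rep}_N(A)$ with Van den Bergh's Poisson bracket. For $N=1$, this quantises the commutative quotient of $A$.*

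*Proof.* Let $\mathcal E$ be the completed free $k[[\hbar]]$-algebra on matrix entries $v_{ab}$, for $v\in U$. Define its differential by evaluating $\delta_\hbar v$ on these matrices. There are dg maps
$$\widehat{\mathcal F}_m\to\operatorname{Mat}_N^{\otimes m}\otimes\mathcal E,$$
placing the matrix $(v_{ab})$ in the $i$th factor for $v^{(i)}$, and letting $S_m$ permute the factors.

Let $I\subset\mathcal E$ be the closed ideal generated by the entries of the $r(v,w)$. Elements of $I_m$ have entries in $I$, so $I$ is a dg ideal. By Lemma 3.2, the antisymmetry and Jacobi combinations lie in $\hbar I_2$ and $\hbar I_3$. Their entries therefore lie in $\hbar I$, and the same lemma shows that $\mathcal E/I$ is flat. Its relations read
$$[v_{ab},w_{cd}]=\hbar\,\{\!\{v,w\}\!\}'_{cb}\,\{\!\{v,w\}\!\}''_{ad}+O(\hbar^2),$$
which is Van den Bergh's bracket. ∎

### 3.2. Formal cotangent bundles

Let $Y$ be the completed tensor algebra on a finite-dimensional graded space $V$, with differential $\delta_Y$. Equivalently, $Y$ is the Koszul dual of a finite-dimensional $A_\infty$-algebra. Let $A$ be its untwisted cotangent bundle, and put $X=\epsilon\delta$.

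By (4), we have $\operatorname{Div}X=\epsilon\,c(Y)$, where $c(Y)\in\bar Y_{\mathrm{cyc}}\hat\otimes\bar Y_{\mathrm{cyc}}$ is the antisymmetrisation of the double divergence of $\delta_Y$. It has degree $1$.

**Theorem 3.4.** *The cotangent bundle $A$ has a quantisation if and only if $c(Y)$ is a coboundary.*

*Proof.* Suppose first that $c(Y)=-\delta_Yy$. We may take $y=\sum f\otimes g$ to be antisymmetric. Put $\delta_\hbar=\delta$ and
$$r(v,w)=r_{12}(v,w)-\hbar^2X_y(v,w).$$
The derivations $X_f,X_g$ kill $Y$ and send $V^\vee$ into $Y$. So only the relations between two letters from $V^\vee$ have changed. In particular, elements of $Y$ on different strands commute modulo $I_m$. Thus the antisymmetry combination lies in $\hbar^2I_2$.

The Jacobi combination is $-\hbar^2$ times the cyclic sum of $\sum[u^{(1)},X_f(v)^{(2)}X_g(w)^{(3)}]$. Modulo $I_3$, antisymmetry of $y$ turns this into the cyclic sum of
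$$\sum\big([u^{(1)},X_f(v)^{(2)}]+[X_f(u)^{(1)},v^{(2)}]\big)\,X_g(w)^{(3)}. \tag{6}$$
The bracketed factor is $E_f(u,v)$. It vanishes by (5), because all letters of $f$ come from $V$. So the deformation is flat by Lemma 3.2.

Now expand $X(r(v,w))$ modulo $I_2$. The terms involving $\tau$ give $-\hbar^2X_{\operatorname{Div}X}(v,w)$, as in Theorem 2.3(d). The remaining terms give
$$\hbar^2\sum\big([X_f,X](v)^{(1)}X_g(w)^{(2)}+X_f(v)^{(1)}[X_g,X](w)^{(2)}\big)=-\hbar^2X_{X(y)}(v,w).$$
The two contributions cancel, so we have a quantisation.

Conversely, take any quantisation. By flatness, in $\widehat{\mathcal F}_2/I_2$ we can write uniquely
$$[v^{(1)},w^{(2)}]\equiv\tau_{12}(v,w)+\hbar^2\big(\beta(v,w)+\gamma(v,w)\,(12)\big)\pmod{\hbar^3},$$
with $\beta,\gamma$ taking values in $A\hat\otimes A$. Regard $\beta=\sum F\otimes G$ as a tensor of derivations of $A$. Conjugation by $(12)$ shows that it is antisymmetric.

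Apply $\epsilon\delta_\hbar$ to this congruence, and take the coefficient of $\hbar^2$ on the identity permutation. The terms involving $\gamma$, or the correction to $\delta$, lie on $(12)$. So the calculation above gives
$$X_{\operatorname{Div}X}+\sum\big([X,F]\otimes G+F\otimes[X,G]\big)=0. \tag{7}$$

Next take the Jacobi identity on three strands, and extract the coefficient of $\hbar^3$ on $(12)$. The terms involving $\gamma$ lie on $3$-cycles, and higher terms of the relations contribute only at order $\hbar^4$. So (6), with $F,G$ in place of $X_f,X_g$, vanishes to first order in $\hbar$.

Grade $A$ by the number of letters from $V^\vee$. Then $X$ has weight $0$, and $X_{\operatorname{Div}X}$ has weight $(-1,-1)$. Both equations therefore still hold if we replace $\beta$ by its component of weight $(-1,-1)$. Do so. Contracting the second tensor factor with any continuous functional now gives a derivation $F$ of weight $-1$ such that
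$$[F(v)^{(1)},w^{(2)}]+[v^{(1)},F(w)^{(2)}]\equiv0\pmod{\hbar^2}.$$

Write a component of $F$ of fixed length as $F(v)=\sum\langle x_1,v\rangle x_2\cdots x_p$, with letters $x_i$ from $V$. The terms of the last equation with an empty word on the first strand say that
$$\sum\langle x_1,v\rangle\langle x_2,w\rangle x_3\cdots x_p=\sum\langle x_p,v\rangle\langle x_1,w\rangle x_2\cdots x_{p-1}.$$
So $\sum x_1\otimes\dots\otimes x_p$ is cyclically invariant, and this component is $X_f$ for $f=\frac1p\sum x_1\cdots x_p$.

By antisymmetry the same holds in the second tensor factor. Thus $\beta=X_y$ for some $y\in\bar Y_{\mathrm{cyc}}\hat\otimes\bar Y_{\mathrm{cyc}}$. In characteristic $0$ the map $y\mapsto X_y$ is injective, so (7) gives $c(Y)=-\delta_Yy$. ∎

**Example 3.5.** The following adapts Efimov's construction [Ef] of a finite-dimensional $A_\infty$-algebra in which $m_3(a,-,b)$ has non-zero supertrace.

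Let $Y_1=k\langle\!\langle\theta_1,\theta_2,\theta_3\rangle\!\rangle$ be the dual bar construction of $k[x]/x^4$, with $|x|=0$. Let $Y_2=k\langle\!\langle a_1,a_2,a_3\rangle\!\rangle$ be that of $k[y]/y^4$, with $|y|=1$. The generators $\theta_i$ and $a_i$ have weight $i$, and degrees $1$ and $1-i$ respectively.

The periodic resolutions of $k$ show that the cohomology is non-zero only in the following weights and degrees.

| Weight | Degree in $Y_1$ | Degree in $Y_2$ |
|---|---|---|
| $4j$ | $2j$ | $-2j$ |
| $4j+1$ | $2j+1$ | $-2j$ |

So the part of $Y_1\hat\otimes Y_2^{\mathrm{op}}$ in which the two weights are equal has no cohomology in degree $2$. Starting from $\Gamma_1=\theta_1\otimes a_1$, we can therefore solve
$$\delta\Gamma_w=-\sum_{0<i<w}\Gamma_i\Gamma_{w-i}$$
inductively, with $\Gamma_w$ of weight $(w,w)$. This gives a Maurer–Cartan element $\Gamma=\sum\Gamma_w$.

Let $Y$ be the completed free algebra on the $\theta_i$, the $a_i$ and a generator $z$ of degree $0$. Give $Y_1zY_2$ the bimodule differential twisted by $\Gamma$. This defines a differential on $Y$ with
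$$\delta_Yz=\pm\theta_1za_1+\text{terms of higher weight}.$$
Then $c(Y)$ contains $\theta_1\otimes a_1$ with non-zero coefficient. Since $\delta_Y$ has no linear terms, every coboundary in $\bar Y_{\mathrm{cyc}}\hat\otimes\bar Y_{\mathrm{cyc}}$ has total word length at least $3$. So $c(Y)$ is not a coboundary.

By Theorem 3.4, the cotangent bundle of $Y$ has no quantisation. Its representation schemes are ordinary formal dg cotangent bundles, and each of them is quantised by differential operators.
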